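\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{The Complexity of Counting Independent Components:\\
One Three-Term Symmetry Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The computational cost of finding the number $f(k)$ of independent
components of an object with $n$ indices and given linear symmetries in
dimension $k$ is studied. It is proved that any list of symmetries can be
converted in polynomial time into a single symmetry $A+\sigma A+\tau A=0$,
where $\sigma$ and $\tau$ are permutations of indices, with an exact formula
relating the two counts. Deciding whether one such symmetry forces the
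object to vanish is PSPACE-complete, both for unspecified dimension and for
every fixed $k\ge2$. In particular, invertibility of $1+\sigma+\tau$ in
$\Q[S_n]$ is PSPACE-complete. For arbitrary lists of symmetries of length
polynomial in $n$, work space $o(n\log n)$ does not suffice, and under the
Exponential Time Hypothesis neither does time $(n!)^c$ for some $c>0$. On
the other hand, for such lists the whole polynomial $f(k)$ can be computed in
work space $O(n^2\log^2n)$, or by a randomized algorithm in time
$n!\,n^{O(1)}$.
\end{abstract}

\section{Motivation}

This paper deals with a question raised by Hartley \cite{Hartley} and studied
by Klioner \cite{Klioner}: given the symmetries of an indexed object, how many
of its components are independent, and are there any at all? The answer is not
easy to see even for one short symmetry. In dimension $k$ the cyclic identity
\[
A^{ijlm}+A^{jlim}+A^{lijm}=0
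\]
leaves $\frac23k^2(k^2-1)$ independent components, whereas
\begin{equation}\label{example}
A^{ijlm}+A^{jlim}+A^{lmij}=0
\end{equation}
leaves none. A computer algebra system should be able to tell such cases
apart.

Klioner proved that the number $f(k)$ of independent components of an object
with $n$ indices is a polynomial in $k$. His best algorithm solves one linear
system for each partition of $n$, the largest having $n!$ unknowns. The
systems become smaller if one passes to irreducible representations of the
symmetric group $S_n$, as in the work of Fiedler \cite{Fiedler}, but their size
remains a power of $n!$. Symmetries with two terms can be treated by the
methods of permutation groups \cite{MPS,Niehoff}. For symmetries with more
terms there are practical algorithms \cite{Fonseca,PPZ}, and Niehoff
\cite{Niehoff} lists their efficient treatment as an open problem. We know of
no earlier lower bound for the computation of $f(k)$ with a single symmetry,
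and of no factorial lower bound with any number of them.

Here we show that the whole difficulty is already present in one symmetry of
the same form as (\ref{example}), with three terms and unit coefficients
(Theorem~\ref{T-universal}). The vanishing problem for such a symmetry is
PSPACE-complete (Theorem~\ref{T-pspace}). For general lists of symmetries a
running time that is a power of $n!$ cannot be avoided unless the Exponential
Time Hypothesis fails (Theorem~\ref{T-lower}). These are the main results. They
are complemented by two algorithms assembled from standard tools
(Theorems~\ref{T-space} and~\ref{T-time}).

\section{The Problem and Some Basic Properties}

Write $[n]=\{1,\dots,n\}$. An object with $n$ indices in dimension $k$ is a real
function $A(u)$ of a map $u:[n]\to[k]$. Permutations are composed from right to
left and act by $(\pi A)(u)=A(u\circ\pi)$. This is a left action, and it
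preserves the scalar product $\langle A,B\rangle=\sum_uA(u)B(u)$. The symmetries
considered in \cite{Klioner} read
\begin{equation}\label{symmetries}
E_lA=b_l,\qquad E_l=\sum_ja_{jl}\,\pi_{jl},\qquad l=1,\dots,s,
\end{equation}
where $b_l$ stands for the object all of whose components equal $b_l$. We take
$a_{jl}$ and $b_l$ to be integers written in binary, and each permutation is
written as the list of its values. The bit length of the input is denoted by
$L$, so that $L\ge n$. If (\ref{symmetries}) has a solution, $f(k)$ is the
dimension of the affine space of solutions.

An easier test of solvability than the one in dimension $n$ was asked for in
\cite{Klioner}. The following elementary remark provides it.

\begin{proposition}\label{P-compatible}
For any $k\ge1$, the system (\ref{symmetries}) is solvable in dimension $k$ if
and only if it is solvable in dimension $1$.
\end{proposition}

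\begin{proof}
The component $A^{1\dots1}$ of a solution is a solution in dimension $1$.
Conversely, if a number is a solution in dimension $1$, the object having all
components equal to this number is a solution in dimension $k$.
\end{proof}

For a solvable system $f(k)$ does not depend on the $b_l$. From now on all
$b_l$ are zero. We write $f\equiv0$ if $f(k)=0$ for every $k$.

Two classical facts will be used. Let $S^\lambda$ be the irreducible
representation of $S_n$ belonging to a partition $\lambda$ of $n$. The content
of a cell of its diagram is the column number minus the row number.

\begin{itemize}
\item[(1)] The space of objects contains $S^\lambda$ with multiplicity
$\mu_\lambda(k)=\prod(k+\text{content})/(\text{hook length})$, the product being
taken over the cells of $\lambda$. This number is positive exactly when
$\lambda$ has at most $k$ rows \cite{FH}. Hence
\begin{equation}\label{schur-weyl}
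f(k)=\sum_\lambda\kappa_\lambda\,\mu_\lambda(k),
\end{equation}
where $\kappa_\lambda$ is the dimension of the common kernel of the $E_l$ in
$S^\lambda$. In particular, $f\equiv0$ if and only if $f(n)=0$. For a single
symmetry this means that $E_1$ is invertible in $\Q[S_n]$.

\item[(2)] The space $S^\lambda$ has an orthonormal basis $v_T$ labelled by the
standard tableaux $T$ of shape $\lambda$ with the following properties
\cite{OV}. Let $c_i(T)$ be the content of the cell containing $i$. These numbers
determine $T$, including its shape. For the Jucys--Murphy elements
$J_i=\sum_{j<i}(j\ i)$ and the transpositions $s_i=(i\ \,i{+}1)$ one has
\begin{equation}\label{young}
J_iv_T=c_i(T)\,v_T,\qquad
s_iv_T=\delta^{-1}v_T+\sqrt{1-\delta^{-2}}\;v_{s_iT},
\end{equation}
where $\delta=c_{i+1}(T)-c_i(T)$ and the last term is absent if $|\delta|=1$.
After a rescaling of the basis (Young's seminormal form), each square root is
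replaced by $1$ or by $1-\delta^{-2}$.
\end{itemize}

\section{Symmetries with One and Two Terms}
\label{S-two}

Let us first recall why short symmetries cause no difficulty. A nontrivial
symmetry with one term gives $A=0$. A symmetry $a\,\pi A+a'\pi'A=0$ implies
$|a|\,\|A\|=|a'|\,\|A\|$, so it gives $A=0$ unless $|a|=|a'|$. All remaining
symmetries have the form $\pi A=\varepsilon A$ with $\varepsilon=\pm1$.

The pairs $(\pi,\varepsilon)$ generate a subgroup $G$ of $S_n\times\{\pm1\}$. If
$(1,-1)\in G$, then $A=0$. Otherwise, applying
$\sum_{(\pi,\varepsilon)\in G}\varepsilon\pi$ to an object whose only nonzero
component is $A^{12\dots n}$ gives a nonzero solution. Membership in a
permutation group is decidable in polynomial time \cite{FHL}. Thus $f\equiv0$
can be decided in polynomial time for any number of symmetries with at most two
terms. This is the familiar treatment by signed permutations
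\cite{MPS,Niehoff}.

Comparing norms also gives information about three terms. If $g^3=1$, then in
any orthogonal representation
\begin{equation}\label{norm}
\|A+gA+g^2A\|^2=3\|A\|^2+6\langle A,gA\rangle .
\end{equation}
This allows one equation to carry two.

\begin{lemma}\label{L-split}
Let $\sigma^3=1$ and $\tau=\sigma^2\rho$. In any orthogonal representation, the
equation $A+\sigma A+\tau A=0$ is equivalent to the pair of equations
\begin{equation}\label{pair}
A+\sigma A+\sigma^2A=0,\qquad \rho A=A .
\end{equation}
\end{lemma}

\begin{proof}
If $A+\sigma A=-\tau A$, then $\|A+\sigma A\|=\|A\|$, so
$\langle A,\sigma A\rangle=-\frac12\|A\|^2$. By (\ref{norm}) the first equation
of (\ref{pair}) holds. Then $\tau A=\sigma^2A$, which is the second one. The
converse is clear.
\end{proof}

\section{Symmetries with Three Terms}

The situation changes completely when a third term is allowed.

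\begin{theorem}\label{T-universal}
From any symmetries $E_lA=0$ of an object with $n$ indices and $f(k)$
independent components one can construct, in polynomial time, a number $N>n$
and permutations $\sigma,\tau\in S_N$ with $\sigma^3=1$ such that the following
holds. For every $k\ge1$, an object with $N$ indices and the single symmetry
\begin{equation}\label{three}
A+\sigma A+\tau A=0
\end{equation}
has exactly
\begin{equation}\label{count}
F(k)=f(k)\binom{k+N-n-1}{N-n}-f(1)\binom{k+N-1}{N}
\end{equation}
independent components.
\end{theorem}

The proof occupies this section. The indices of the new object are grouped into
blocks of length $n$. A solution of the original symmetries gives a solution of
(\ref{three}) which is a sum of terms, each depending on one block. The main
task is to show that there are no other solutions.

\subsection{A Normal Form}

We first pass to a system for several unknown objects $X_1,\dots,X_d$, each with
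$n$ indices, in which every equation has the form
\begin{equation}\label{normal}
\alpha X_a+\alpha'X_{a'}+\alpha''X_{a''}=0,\qquad
\alpha,\alpha',\alpha''\in S_n .
\end{equation}
The subscripts $a,a',a''$ need not be distinct.

Let $X_1$ be the original object. Introduce an object $O$ with the equation
$O+O+O=0$. A new object $X'$ can now be defined to be $-\alpha X$ by the equation
$X'+\alpha X+O=0$, or to be $-X-Y$ by the equation $X'+X+Y=0$. These steps give
permutations, changes of sign and sums, and integer multiples are obtained by
repeated doubling. After $O(L)$ steps each $E_lX_1$ is available as an object
$Y_l$, and we impose $Y_l+O+O=0$. All new objects are determined by $X_1$.
Therefore the solution space of (\ref{normal}) has dimension $f(k)$ for every
$k$.

\subsection{The Two Permutations}

Let $o_a$ be the number of occurrences of $X_a$ in the system (\ref{normal}).
Choose distinct primes $p_a\ge\max(5,2o_a+1)$, $a=1,\dots,d$. By Chebyshev's
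estimate they can be taken polynomially bounded in $L$.

We define a set $D$ of \emph{blocks}, divided into cyclically ordered triples.
The successor of a block $i$ in its triple is denoted by $i'$, so that
$i'''=i$. For each $a$ there are $p_a$ \emph{active} blocks $(a,t)$,
$t=0,\dots,p_a-1$. Each active block $i$ carries a permutation
$\alpha_i\in S_n$. The triples are of two kinds.

\begin{itemize}
\item[(1)] The last $o_a$ blocks $(a,t)$ are assigned to the occurrences of $X_a$,
one to each, and $\alpha_i$ is the permutation standing at that occurrence. The
three blocks assigned to one equation form a triple.

\item[(2)] Every other active block has $\alpha_i=1$ and is completed to a triple
by two new blocks, called \emph{idle} and \emph{balancing}. The cyclic order is
(active, idle, balancing) if $t=0$, and (active, balancing, idle) if $t\ne0$.
\end{itemize}

\noindent
Since $p_a\ge2o_a+1$, all blocks $(a,t)$ with $0\le t\le(p_a-1)/2$ lie in triples
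of the second kind. For $i=(a,t)$, and also for a balancing block $i$ in the
triple of $(a,t)$, we put $a(i)=a$.

The set of index positions of the new object is
\[
\Omega=(D\times[n])\cup\{z_1,\dots,z_e\},\qquad N=|\Omega|,
\]
and we identify $S_N$ with $\Sym(\Omega)$. Let $Z\subset\Omega$ consist of
$z_1,\dots,z_e$ and all positions in idle blocks. We take the least $e\ge4$ for
which
\begin{equation}\label{room}
N\ge3n|D|
\end{equation}
and $|Z|-3$ is a power of two greater than $1$. Then $N=O(n|D|)$.

The permutation $\sigma$ sends $(i,x)$ to $(i',x)$, acts as the cycle
$(z_1\,z_2\,z_3)$, and fixes $z_4,\dots,z_e$. For an active block $i$ define
$\iota_i:[n]\to\Omega$ by $\iota_i(x)=(i,\alpha_i(x))$. For a balancing block put
$\iota_i(x)=(i,x)$. We also need the following permutations, each of which fixes
all positions not mentioned:
\begin{itemize}
\item $\gamma_a$ sends $\iota_{(a,t)}(x)$ to $\iota_{(a,t+1)}(x)$ for all $t$ and $x$,
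with $t$ taken modulo $p_a$;
\item $\rho_1=(z_2\,z_4\,z_3)$;
\item $\rho_2$ is one cycle through all of $Z\setminus\{z_2,z_3,z_4\}$.
\end{itemize}
Finally, put
\[
\rho=\rho_1\rho_2\gamma_1\cdots\gamma_d,\qquad\tau=\sigma^2\rho .
\]
The construction takes polynomial time.

\subsection{The Form of the Solutions}

We first solve (\ref{three}) in the regular representation of $S_N$, realized as
the space of functions $A(u)$ of a bijection $u:\Omega\to[N]$. In the next three
lemmas $A$ is a solution in this space. By Lemma~\ref{L-split} it satisfies
(\ref{pair}).

\begin{lemma}\label{L-fixed}
The function $A$ is fixed by every $\gamma_a$ and by every permutation of $Z$.
\end{lemma}

\begin{proof}
The factors of $\rho$ have disjoint supports and pairwise coprime orders. Hence
each of them is a power of $\rho$ and fixes $A$.

The permutation $g=\sigma\rho_1$ acts on $\{z_1,z_2,z_3,z_4\}$ as
$(z_1\,z_2\,z_4)$ and agrees with $\sigma$ elsewhere. So $g^3=1$. Since
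$gA=\sigma A$, formula (\ref{norm}) has the same value for $g$ as for $\sigma$,
namely zero. Thus $A+gA+g^2A=0$, and therefore $g^2A=\sigma^2A$. As
$g^2A=\sigma\rho_1\sigma A$, we conclude that $A$ is fixed by
\[
\sigma^{-1}\rho_1\sigma=(z_1\,z_4\,z_2).
\]
The conjugates of this cycle by powers of $\rho_2$, together with
$\rho_1^{-1}=(z_3\,z_4\,z_2)$, are all the cycles $(z\,z_4\,z_2)$ with
$z\in Z\setminus\{z_2,z_4\}$. They generate the alternating group of $Z$. The
cycle $\rho_2$ has even length, so it is an odd permutation, and we obtain all of
$\Sym(Z)$.
\end{proof}

The same computation explains (\ref{example}). There $\sigma=(1\,2\,3)$ and
$\rho=(2\,4\,3)$. The object is fixed by $(2\,4\,3)$ and $(1\,4\,2)$, hence by
$\sigma$, and the cyclic identity becomes $3A=0$.

By a \emph{tuple} we now mean an injective map $[n]\to[N]$. A
\emph{configuration} is a family $(u_i)_{i\in D}$ of tuples with pairwise
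disjoint images. A bijection $u$ gives the configuration $u_i(x)=u(i,x)$, and
every configuration arises in this way. By Lemma~\ref{L-fixed}, $A$ is a function
of the configuration which does not depend on the tuples in idle blocks. The
first equation of (\ref{pair}) becomes
\begin{equation}\label{cyclic}
A\big((u_i)_{i\in D}\big)+A\big((u_{i'})_{i\in D}\big)
+A\big((u_{i''})_{i\in D}\big)=0 .
\end{equation}

Call two distinct blocks $i,j$ \emph{separated} if
\begin{equation}\label{difference}
A(y,w)-A(\tilde y,w)-A(y,\tilde w)+A(\tilde y,\tilde w)=0
\end{equation}
whenever all four arguments are configurations. Here only the tuples in blocks
$i$ and $j$ are displayed, the other tuples being the same in the four terms.

\begin{lemma}\label{L-separated}
Any two distinct blocks are separated.
\end{lemma}

\begin{proof}
We use three rules.
\begin{itemize}
\item[(a)] An idle block is separated from every other block.
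\item[(b)] If $\{i',j'\}$ and $\{i'',j''\}$ are separated pairs, so is $\{i,j\}$.
Indeed, take the double difference (\ref{difference}) of equation (\ref{cyclic})
with respect to $u_i$ and $u_j$. Its three terms give double differences of $A$ in
the pairs $\{i,j\}$, $\{i'',j''\}$ and $\{i',j'\}$, respectively.
\item[(c)] For each $a$, the shift $(a,t)\mapsto(a,t+1)$, with all other blocks
fixed, preserves the set of separated pairs. Indeed, $\gamma_a$ fixes $A$, and it
acts on configurations by shifting the tuples in these blocks and reordering the
entries of each tuple.
\end{itemize}

Call a block $i$ \emph{positive} if $i'$ is idle, and \emph{negative} if $i''$ is
idle. By (a) and (b), every positive block is separated from every negative one.
The block $(a,0)$ is positive, the blocks $(a,t)$ with $1\le t\le(p_a-1)/2$ are
negative, and each balancing block is either positive or negative.

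Consider two active blocks. If they belong to different $a$, rule (c) allows us to
move them independently to $t=0$ and $t=1$. If they are $(a,t_1)$ and $(a,t_2)$,
one of $t_1-t_2$ and $t_2-t_1$ is congruent modulo $p_a$ to a number between $1$
and $(p_a-1)/2$. A common shift then makes one block positive and the other
negative. Thus any two active blocks are separated.

If one block is balancing and the other active, we move the active one to $t=0$ or
$t=1$ so that the two have opposite signs. It remains to consider two balancing
blocks $i,j$ of the same sign. One of the pairs $\{i',j'\}$, $\{i'',j''\}$ then
consists of idle blocks and the other of active blocks, so (b) applies.
\end{proof}

\begin{lemma}\label{L-additive}
There are a constant $C$ and functions $\varphi_i$ of a tuple, each with mean value
zero over all tuples, such that
\begin{equation}\label{additive}
A=C+\sum_{i\in D}\varphi_i(u_i).
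\end{equation}
A function of a configuration has at most one representation of this kind.
\end{lemma}

\begin{proof}
Fix a block $i$ and tuples $y,\tilde y$. Fill the other blocks with tuples that are
disjoint from each other and from $y$ and $\tilde y$. Let $\Delta_i(y,\tilde y)$ be
the value of $A$ with $y$ in block $i$ minus its value with $\tilde y$ there. By
Lemma~\ref{L-separated}, this difference is the same for two fillings that differ
in one block. Given any two fillings, by (\ref{room}) there is a third one disjoint
from both, and each of the two can be changed into it one block at a time. Hence
$\Delta_i(y,\tilde y)$ does not depend on the filling.

Taking a filling disjoint from three given tuples, we get
$\Delta_i(y_1,y_2)+\Delta_i(y_2,y_3)=\Delta_i(y_1,y_3)$. So
$\Delta_i(y,\tilde y)=\varphi_i(y)-\varphi_i(\tilde y)$ for a function $\varphi_i$
with mean value zero. The function $A-\sum_i\varphi_i(u_i)$ does not change when
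one tuple of a configuration is replaced. Any two configurations are again joined
by such replacements through a third one, so this function is constant.

In any representation (\ref{additive}), the differences
$\varphi_i(y)-\varphi_i(\tilde y)$ are differences of values of the left-hand side.
This determines the $\varphi_i$, and then $C$.
\end{proof}

\subsection{Counting the Solutions}

\begin{proof}[Proof of Theorem~\ref{T-universal}]
Fix an injection $\iota:[n]\to\Omega$ and use it to regard $S_n$ as a subgroup of
$S_N$. For a real representation $W$ of $S_N$, let $\mathcal K(W)$ be the kernel of
$1+\sigma+\tau$ in $W$. Let $\mathcal X(W)$ be the space of solutions
$(X_1,\dots,X_d)\in W^d$ of (\ref{normal}) in which every $X_a$ is fixed by
$\Sym(\Omega\setminus\iota[n])$. For each active or balancing block choose
$g_i\in S_N$ with $g_i\circ\iota=\iota_i$, and put
\[
\Phi(X)=\sum_{i\ \mathrm{active}}g_iX_{a(i)}
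-\sum_{i\ \mathrm{balancing}}g_iX_{a(i)} .
\]
Let $W_0$ be the subspace of vectors fixed by $S_N$. We claim that
\begin{equation}\label{exact}
\Phi\ \text{maps}\ \mathcal X(W)\ \text{onto}\ \mathcal K(W),\
\text{with kernel}\ \mathcal X(W_0).
\end{equation}
These spaces and the map $\Phi$ are defined by elements of the group algebra, so
they respect direct sum decompositions of $W$. Every irreducible representation is
a summand of the regular one. Hence it is enough to prove (\ref{exact}) for the
regular representation.

In that case each $X_a$ is a function of the tuple $u\circ\iota$, and
$(g_iX_a)(u)=X_a(u\circ\iota_i)$. Thus $\Phi(X)=\sum_i\varphi_i(u_i)$, where
\begin{equation}\label{phi}
\varphi_i=\alpha_iX_{a(i)}\ \ (i\ \text{active}),\qquad
\varphi_i=-X_{a(i)}\ \ (i\ \text{balancing}),\qquad
\varphi_i=0\ \ (i\ \text{idle}).
\end{equation}
For any function $A=C+\sum_i\varphi_i(u_i)$ one has
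\begin{equation}\label{triples}
A+\sigma A+\sigma^2A
=3C+\sum_{i\in D}(\varphi_i+\varphi_{i'}+\varphi_{i''})(u_i).
\end{equation}

Let $X\in\mathcal X(W)$. The functions (\ref{phi}) have sum zero over a triple of the
first kind by (\ref{normal}), and over a triple of the second kind by definition.
So $\Phi(X)$ satisfies the cyclic identity. It does not depend on the positions in
$Z$, and $\gamma_a$ only permutes its terms $X_a(u\circ\iota_{(a,t)})$. Hence it is
fixed by $\rho$, and $\Phi(X)\in\mathcal K(W)$ by Lemma~\ref{L-split}.

Conversely, let $A\in\mathcal K(W)$ and write it in the form (\ref{additive}). We use
the uniqueness of this form three times. First, $\varphi_i=0$ for idle blocks.
Second, write the term of an active block as $\psi_i(u\circ\iota_i)$, that is,
$\varphi_i=\alpha_i\psi_i$. Then $\gamma_aA=A$ gives $\psi_{(a,t)}=\psi_{(a,t+1)}$ for
all $t$, and we call this common function $X_a$. Third, (\ref{triples}) gives $C=0$
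and $\varphi_i+\varphi_{i'}+\varphi_{i''}=0$ for all $i$. For triples of the first
kind these are the equations (\ref{normal}). For triples of the second kind they say
that the balancing block has $\varphi_i=-X_{a(i)}$. Thus $X\in\mathcal X(W)$ and
$A=\Phi(X)$.

If $\Phi(X)=0$, uniqueness shows that all functions (\ref{phi}) are constant, so
$X\in\mathcal X(W_0)$. If $X\in\mathcal X(W_0)$, they are constants with sum zero over
each triple, so $\Phi(X)=0$. This proves (\ref{exact}).

Now let $W$ be the space of objects with $N$ indices in dimension $k$. Then
$\mathcal X(W)$ is the tensor product of the solution space of (\ref{normal}) and the
space of fully symmetric objects with $N-n$ indices. Its dimension is the first term
of (\ref{count}). On $W_0$ all permutations act trivially, as they do in dimension
$1$, so $\dim\mathcal X(W_0)=f(1)\dim W_0$. This is the second term of (\ref{count}).
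\end{proof}

\section{On the Hardness of the Vanishing Problem}

We next show that symmetries can express a computation. The memory of the computation
will be a standard tableau. This allows $n$ indices to hold of the order of $n\log n$
bits. For $r\ge2$ put
\[
\beta(r)=\sum_{y=1}^r\lfloor\log_2y\rfloor .
\]
Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$ and $r!\ge r^{r/2}$, one has
\begin{equation}\label{beta}
\tfrac14\,r\log_2r\le\beta(r)\le r\log_2r .
\end{equation}

\begin{theorem}\label{T-simulation}
Let $M$ be a fixed deterministic Turing machine with a read-only input tape and one
binary work tape, initially filled with zeros. Suppose that an input $x$ and unary
integers $r\ge2$, $h\ge1$ are given, and that $M$ uses at most $h\beta(r)$ work cells
on $x$. Then one can construct in logarithmic space a list of symmetries for an
object with
\[
n=\tfrac12r(r-1)+rh+O\big(\log(|x|+r+h)\big)
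\]
indices with the following property. If $M$ accepts $x$, then $f\equiv0$. Otherwise
$f(k)>0$ exactly for $k\ge r$.
\end{theorem}

\begin{proof}
\emph{The memory.} Let $\lambda=(r-1+h,\,r-2+h,\dots,h)$, a partition of
$\nu=\frac12r(r-1)+rh$ with $r$ rows. Divide its diagram into the staircase
$(r-1,\dots,1,0)$ and $h$ layers, where layer $j$ consists of the cells
$(y,\,r-y+j)$, $y=1,\dots,r$. Fill the staircase row by row with the smallest numbers.
Give the next $r$ numbers to layer $1$ in any order, the following $r$ numbers to layer
$2$ in any order, and so on. The left and upper neighbours of a cell of a layer, when
they exist, lie in the previous layer or in the staircase. Hence all these fillings
are standard tableaux.

Such a tableau is described by $h$ words. The $j$-th word lists the rows occupied by
the consecutive numbers of layer $j$, and is an arbitrary permutation of
$1,\dots,r$. The contents $r-2y+j$ within one layer differ by at least $2$.

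Two operations on the words are available in the group algebra. The first one
\emph{tests} whether a number $i$ of layer $j$ lies in row $y$. With $c_0=r-2y+j$,
put
\begin{equation}\label{projector}
P=\prod_{c\in\Z,\ |c|<\nu,\ c\ne c_0}\frac{J_i-c}{c_0-c}.
\end{equation}
The operator $J_i$ is self-adjoint with integer eigenvalues of absolute value less
than $\nu$. So $P$ is an orthogonal projector, and $Pv_T$ equals $v_T$ if the answer
is yes and $0$ otherwise. The second operation \emph{exchanges} two adjacent letters
of a word, that is, two numbers $i,i+1$ of one layer. By (\ref{young}), the element
\[
U_i=s_i(J_{i+1}-J_i)-1
\]
sends $v_T$ to $\delta\sqrt{1-\delta^{-2}}\,v_{s_iT}$, which is nonzero since
$|\delta|\ge2$. Its norm on the space of objects is at most $2\nu$.

To store bits we use the inversion table of a word \cite{Knuth}. For a letter $y$, let
$I_y\in\{0,\dots,y-1\}$ be the number of smaller letters to its left. Exchanging $y$
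with the nearest smaller letter on its right increases $I_y$ by one. It changes no
other $I_{y'}$: the relative order of the letters smaller than $y$ is preserved, and
for $y'>y$ both exchanged letters are smaller than $y'$. In the same way $I_y$ can be
decreased. Thus $I_y$ is a counter holding $\lfloor\log_2y\rfloor$ bits, and the $h$
words hold $h\beta(r)$ bits. Any of these bits can be read or changed by tests and
adjacent exchanges, using a bounded number of auxiliary integers of size $O(\nu)$. Let
$T_0$ be the tableau in which all counters are zero.

\emph{The control.} It follows that the run of $M$ on $x$ is simulated by a
deterministic automaton which operates on the tableau, starting from $T_0$. Its state
consists of the state of $M$, the two head positions, the auxiliary integers and an
instruction label. Its set of states $Q$ therefore has size polynomial in $|x|+\nu$.
Let $q_0$ be the initial state. We arrange that there is one accepting state
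$q_+\ne q_0$, with no outgoing transitions. Label the two transitions of a test by
$P$ and $1-P$, the transition of an exchange by $U_i$, and any other transition by $1$.
Let $R_{q'q}$ be the sum of the labels of the transitions from $q$ to $q'$. The matrix
$R$ acts on families $(X_q)_{q\in Q}$ of objects with $\nu$ indices, and its norm is at
most $2\nu|Q|$. Put $\varepsilon=1/(4\nu|Q|)$.

\emph{The equations.} Consider the following system for objects $Y$ and $X_q$:
\begin{align}
(J_i-c_i(T_0))\,Y&=0,&&i=1,\dots,\nu,\label{start}\\
X_{q'}-\varepsilon\sum_qR_{q'q}X_q&=\delta_{q'q_0}Y,&&q'\in Q,\label{step}\\
X_{q_+}&=0.\label{stop}
\end{align}
The solutions of (\ref{start}) are the objects $Y=v_{T_0}\otimes w$, where $w$ runs over
the multiplicity space of $S^\lambda$, of dimension $\mu_\lambda(k)$. Since
$\|\varepsilon R\|\le\frac12$, equation (\ref{step}) has the unique solution
\[
X=\sum_{t\ge0}(\varepsilon R)^tX^{(0)},
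\]
where $X^{(0)}$ has the entry $Y$ at $q_0$ and zeros elsewhere. Suppose that $w\ne0$
and that after $t$ steps the automaton is in state $q_t$ with tableau $T_t$. By
induction, the $t$-th term of the series has only one nonzero entry. It stands at $q_t$
and is a multiple of $v_{T_t}\otimes w$. All terms after the automaton has halted are
zero. The state $q_+$ is reached at most once, so no cancellation occurs there. Hence
$X_{q_+}\ne0$ exactly when $M$ accepts. The solution space of
(\ref{start})--(\ref{stop}) thus has dimension $0$ if $M$ accepts, and $\mu_\lambda(k)$
otherwise.

The products (\ref{projector}) are not expanded. Instead we introduce a new unknown for
each partial product applied to $X_q$, by an equation $(c_0-c)X''=(J_i-c)X'$. This does
not change the dimension. We obtain polynomially many equations in polynomially many
unknowns, now called $X_1,\dots,X_d$. Each equation has polynomially many terms.

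\emph{Passing to one object.} The algebra $\Q[S_3]$ has a direct factor isomorphic to
the algebra of rational $2\times2$ matrices, corresponding to the partition $(2,1)$. Add
$\ell=\lceil\log_2d\rceil$ triples of new indices, and let one copy of $S_3$ act on each
triple. Products of the $2\times2$ matrix units of these copies give matrix units
$e_{ab}$, $1\le a,b\le2^\ell$. Each has at most $6^\ell=d^{O(1)}$ terms. On an object $A$
with $n=\nu+3\ell$ indices impose the symmetry $\sum_{a\le d}e_{aa}A=A$. For every
equation $\sum_aG_aX_a=0$ of the system, where $G_a\in\Q[S_\nu]$, impose also
\[
\sum_aG_a\,e_{1a}A=0 .
\]
The map $A\mapsto(e_{1a}A)_{a\le d}$, with inverse $(X_a)\mapsto\sum_ae_{a1}X_a$,
identifies the solutions with the tensor product of the previous solution space and the
image of $e_{11}$ on the new indices. That image has dimension
$\mu_{(2,1)}(k)^\ell$. Consequently $f\equiv0$ if $M$ accepts, and otherwise
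\[
f(k)=\mu_\lambda(k)\left(\frac{k(k^2-1)}3\right)^{\ell},
\]
which is positive exactly for $k\ge r$.

States, unknowns and terms are indexed by strings of length $O(\log(|x|+\nu))$, and
after clearing denominators the coefficients have such length too. All of them can be
listed in logarithmic space.
\end{proof}

Combining Theorems~\ref{T-universal} and~\ref{T-simulation} gives the exact complexity of
the vanishing problem.

\begin{theorem}\label{T-pspace}
Given $n$ and $\sigma,\tau\in S_n$, consider an object with the single symmetry
$A+\sigma A+\tau A=0$. Each of the following problems is PSPACE-complete under
polynomial-time many-one reductions, even when $\sigma^3=1$:
\begin{itemize}
\item[(1)] for any fixed $k\ge2$, to decide whether $f(k)=0$;
\item[(2)] to decide whether $f\equiv0$, that is, whether $1+\sigma+\tau$ is invertible in
$\Q[S_n]$.
\end{itemize}
Deciding $f(k)=0$ and deciding $f\equiv0$ are PSPACE-complete for arbitrary lists of
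symmetries as well.
\end{theorem}

\begin{proof}
Membership in PSPACE follows from Theorem~\ref{T-space} below. Let a language be decided
by a machine $M$ in polynomial space. Apply Theorem~\ref{T-simulation} with $r=2$, for
which $\beta(r)=1$, and with $h$ equal to the space bound. In both cases of that theorem
$f(1)=0$. By (\ref{count}), Theorem~\ref{T-universal} then produces one symmetry whose
count $F(k)$ is a positive multiple of $f(k)$ for each $k$. If $M$ accepts, $F\equiv0$.
Otherwise $F(k)>0$ for every $k\ge2$.
\end{proof}

Unless $\mathrm P=\mathrm{PSPACE}$, neither the number of terms in (2) nor the dimension
in (1) can be lowered: two terms were treated in Section~\ref{S-two}, and $k=1$ is
trivial. By Lemma~\ref{L-split} the theorem also holds for one cyclic identity together
with one symmetry $\rho A=A$. It also applies to any simplification procedure that
accepts user-defined symmetries and always recognizes zero. Such a procedure has to
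solve a PSPACE-hard problem already on the single monomial $A^{i_1\dots i_n}$ with free
indices.

Tableaux with many rows give quantitative bounds. The Exponential Time Hypothesis (ETH)
\cite{IP} states that for some $\eta>0$ no algorithm decides 3-SAT with $v$ variables in
time $O(2^{\eta v})$.

\begin{theorem}\label{T-lower}
For arbitrary lists of symmetries the following holds.
\begin{itemize}
\item[(1)] No deterministic algorithm decides whether $f\equiv0$ in work space
$o(n\log n)+(\log L)^{O(1)}$.
\item[(2)] If ETH holds, there is $c>0$ such that no algorithm decides whether $f\equiv0$
in time $(n!)^cL^{O(1)}$, and for no fixed $k\ge2$ does an algorithm decide whether
$f(k)=0$ in time $k^{cn}L^{O(1)}$. The same is true for randomized algorithms if ETH is
assumed for them.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $M$ uses at most $m$ cells and $|x|\le m^{O(1)}$. Choose $h=r$, with the
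least $r\ge2$ such that $r\beta(r)\ge m$. By (\ref{beta}), $r^2=\Theta(m/\log m)$. Hence
Theorem~\ref{T-simulation} gives
\begin{equation}\label{size}
n\log n=\Theta(m),\qquad L=m^{O(1)} .
\end{equation}

By the space hierarchy theorem \cite{Sipser}, some language is decidable in space
$O(|x|)$ but not in space $o(|x|)$. Take $m$ proportional to $|x|$. An algorithm as in
(1), composed with the logarithmic-space reduction, would decide this language in space
$o(|x|)$. This proves (1).

A 3-SAT formula with $v$ variables and no repeated clauses has length $v^{O(1)}$. A fixed
machine decides it with $m=O(v)$ cells by trying all assignments. By (\ref{size}),
$n!\le2^{Cv}$ for an absolute constant $C$. So time $(n!)^cL^{O(1)}$ contradicts ETH when
$cC<\eta$. For fixed $k$, take instead $r=k$ and $h=\lceil m/\beta(k)\rceil$. By
(\ref{beta}),
\[
n\le\frac{4m}{\log_2k}+O(k^2+\log v).
\]
Thus $k^{cn}L^{O(1)}\le2^{4cm}v^{O(1)}$, where only the polynomial factor depends on $k$.
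This contradicts ETH for a sufficiently small $c$ independent of $k$.
\end{proof}

\section{Algorithms to Count the Independent Components}

Two algorithms show that the preceding bounds are of the right kind. The first saves
memory and the second saves time. Both apply known methods of linear algebra.

\subsection{An Algorithm with Small Memory}

\begin{theorem}\label{T-space}
For $k\ge2$ the number $f(k)$ can be computed deterministically in work space
$O((n\log k+\log L)^2)$. The whole polynomial $f$ can be computed in work space
$O((n\log n+\log L)^2)$.
\end{theorem}

\begin{proof}
One has $f(k)=k^n-\operatorname{rank}B$, where $B$ is the integer matrix with $sk^n$ rows
and $k^n$ columns whose entry in row $(l,u)$ and column $u'$ is the sum of those $a_{jl}$
for which $u\circ\pi_{jl}=u'$. Any bit of $B$ can be computed in space
$O(n\log k+\log L)$. The rank of an integer matrix of total bit length $\Lambda$ is
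computable by uniform circuits of depth $O(\log^2\Lambda)$ \cite{Cook,IMR}, and hence in
work space $O(\log^2\Lambda)$ \cite{Borodin}. We run this procedure without storing $B$,
recomputing each bit when it is requested. Here $\log\Lambda=O(n\log k+\log L)$, which
gives the first statement.

The polynomial $f$ has degree at most $n$ and vanishes at $0$. As in \cite{Klioner}, it is
found by interpolation from $f(1),\dots,f(n)$. These values and the coefficients of
$n!\,f$ occupy $O(n^2\log n)$ bits in total.
\end{proof}

The independent components themselves can be listed in the same space. It suffices to
output those $u'$ whose column in $B$ lies in the span of the preceding columns, which
requires two rank computations for each $u'$.

\subsection{An Algorithm with Time Linear in $n!$}

For fixed $k$, elimination in $B$ takes time $k^{O(n)}L^{O(1)}$, which agrees with
Theorem~\ref{T-lower} up to the constant in the exponent. For the whole polynomial,
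ordinary elimination costs about $(n!)^3$ operations in the largest system of
\cite{Klioner}, and about $(n!)^{3/2}$ in the representations $S^\lambda$. The sparsity of
the matrices (\ref{young}) allows one to lower the exponent to $1$.

\begin{theorem}\label{T-time}
The polynomial $f$ can be computed by a randomized algorithm with error probability at
most $1/4$ in time $n!\,L\,(n+\log L)^{O(1)}$ on a random access machine.
\end{theorem}

\begin{proof}
Let $E_l^*$ be obtained from $E_l$ by inverting all permutations, and put
$H=\sum_lE_l^*E_l$. Since $\langle v,Hv\rangle=\sum_l\|E_lv\|^2$, the number
$\kappa_\lambda$ in (\ref{schur-weyl}) is the nullity of the matrix $H_\lambda$ of $H$ in
the seminormal basis of $S^\lambda$. Put $D_\lambda=\dim S^\lambda$, so that
$\sum_\lambda D_\lambda^2=n!$.

Every permutation is a product of at most $n^2$ transpositions $s_i$, and $(n!)^2s_i$ has an
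integer matrix. Hence $(n!)^{2n^2}H_\lambda$ is an integer matrix with entries of
$L^{O(1)}$ bits. By Hadamard's inequality a largest nonsingular minor of this matrix has
$D_\lambda L^{O(1)}$ bits. So at most $n!\,L^{O(1)}$ primes $p>n$ lower the rank of some
$H_\lambda$. A random prime with $C(n\log n+\log L)$ bits, for a sufficiently large constant
$C$, is one of them with probability at most $1/10$.

Modulo such a prime, $s_i$ acts on a vector in $O(D_\lambda)$ field operations. Applying
$E_l$ and then $E_l^*$ term by term, we multiply a vector by $H_\lambda$ in
$O(n^2LD_\lambda)$ operations. The algorithm of Kaltofen and Saunders \cite{KS}, based on
that of Wiedemann \cite{Wiedemann}, finds the rank of a $D\times D$ matrix modulo $p$ with
error probability $O(D^2/p)$. It uses $O(D)$ products of the matrix with a vector and
$D^2(\log 2D)^{O(1)}$ further operations. Summing over $\lambda$ gives the stated time and a
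total error probability $O(n!/p)$ in the ranks, which is below $1/10$ for large $C$.
Finally, $f$ is assembled by (\ref{schur-weyl}).
\end{proof}

\section{Concluding Remarks}

Several earlier results are close to ours in spirit. Singularity of exponentially large
matrices is PSPACE-complete when the matrix is given by a circuit \cite{GKP} or by a
decision diagram \cite{LS}. The recomputation argument of Theorem~\ref{T-space} is the
standard one in that setting \cite{LS}. Fefferman and Lin \cite{FL} proved
PSPACE-completeness of deciding whether a local Hamiltonian is frustration-free. Grabowski
\cite{Grabowski} encoded Turing machines in group rings of infinite groups to obtain
undecidable kernel problems. The storage of information in representations of $S_n$ is
familiar from quantum computation \cite{ABKM,DBKBW}. In view of these works,
PSPACE-hardness for unrestricted lists of symmetries is to be expected. They do not provide
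the reduction to one three-term symmetry, which requires control of the kernel in all
representations of $S_N$ at once. Also, an encoding that spends a bounded number of indices
on each bit leads to a bound $2^{cn}$ and not to $(n!)^c$.

All lower bounds above concern the worst case, with the symmetries being part of the input.
They do not restrict the treatment of a fixed object such as the Riemann tensor. The bounds
of Theorem~\ref{T-lower} are proved for lists of symmetries only, because
Theorem~\ref{T-universal} increases the number of indices polynomially. Whether they hold
for a single three-term symmetry remains open. So do the best exponent of $n!$ in the running
time, which under ETH lies in $(0,1]$ for randomized algorithms, and the best work space
between $n\log n$ and $n^2\log^2n$. Finally, Lemma~\ref{L-split} depends on the three
coefficients being equal. It would be interesting to classify the fixed triples $(a,b,c)$
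for which the symmetry $aA+b\,\sigma A+c\,\tau A=0$ is hard.

\end{document}
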